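# A short proof of the Heinz–Chern theorem in calibrated manifolds, and the sharp decay rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Salavessa proved an isoperimetric inequality for the mean curvature of a submanifold of a calibrated manifold. They deduced that parallel mean curvature must vanish if the cosine of the calibration angle is suitably bounded below. We obtain these results at full strength from Cartan's formula, Bessel's inequality and Stokes' theorem, with Bishop's volume bound as the only use of curvature. The same argument gives the optimal estimate at the critical decay rate $1/r$. An example shows that the vanishing theorem fails at that rate.

## 1. The theorem and its history

Let $\overline M$ be a Riemannian manifold with Levi-Civita connection $\overline\nabla$. Let $\Omega$ be a calibration of degree $m\ge2$. We use only that $d\Omega=0$ and that $|\Omega(v_1,\dots,v_m)|\le1$ for orthonormal $v_1,\dots,v_m$.

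Let $F:M\to\overline M$ be an immersion of a connected oriented $m$-manifold, with the induced metric. Write $B$ for its second fundamental form and $H=\frac1m\operatorname{tr}B$ for its mean curvature vector. We call $H$ *parallel* if $\nabla^\perp H=0$. The *$\Omega$-angle* $\theta:M\to[0,\pi]$ is defined by
$$F^*\Omega=\cos\theta\,dV.$$

Li and Salavessa define $\Phi:TM\to NM$ by $\langle\Phi(X),U\rangle=\Omega(U,*X)$. We need it only as notation. For a positive orthonormal basis $e_1,\dots,e_m$ of $T_xM$, the definition says that
$$\langle\nabla^\perp H,\Phi\rangle=\sum_i\Omega(e_1,\dots,\nabla^\perp_{e_i}H,\dots,e_m),$$
where the derivative replaces $e_i$.

A *domain* $D\subset M$ is compact, with smooth and possibly empty boundary. The Cheeger constant is $\mathfrak h(M)=\inf_D A(\partial D)/V(D)$. We write $r$ for the distance in $M$ from a fixed point, $B_R=\{r<R\}$, and $V(R)$ for the volume of $B_R$.

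**Theorem 1** (Li–Salavessa [LS, Theorems 1.2, 1.3, 1.4]).

**(a)** *For every domain $D$,*
$$\left|\int_D\Big(-m|H|^2\cos\theta+\langle\nabla^\perp H,\Phi\rangle\Big)dV+\int_DF^*(\overline\nabla_H\Omega)\right|\le\int_{\partial D}|H|\sin\theta\,dA.$$

*In (b) and (c), assume that $\Omega$ and $H$ are parallel.*

**(b)** *If $\cos\theta>0$ on a domain $D$, then*
$$|H|\le\frac1m\,\frac{\sup_{\partial D}\sin\theta}{\inf_D\cos\theta}\,\frac{A(\partial D)}{V(D)}.$$
*In particular $H=0$ if, in addition, $\partial D$ is empty or $\cos\theta=1$ on $\partial D$. If $\cos\theta\ge\tau>0$ on $M$, then*
$$|H|\le\frac{\sqrt{1-\tau^2}}{m\tau}\,\mathfrak h(M),$$
*so $M$ is minimal when $\mathfrak h(M)=0$.*

**(c)** *Suppose that $M$ is complete, $\operatorname{Ric}^M\ge0$ and $\cos\theta>0$. If $\cos\theta\ge Cr^{-\beta}$ for large $r$, with $C>0$ and $0\le\beta<1$, then $H=0$.*

In [LS] the hypothesis on $\cos\theta$ in (c) is worded only at infinity, but the proof uses positivity everywhere. For compact $M$ a hypothesis at infinity cannot suffice, as a round sphere shows. For noncompact $M$ it does suffice, by Theorem 2 below. The Bernstein-type results of [LS] on totally geodesic submanifolds are a separate topic and are not treated here.

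### Previous proofs

Estimates of this kind go back to Heinz [He], Chern [Ch] and Flanders [Fl] for Euclidean graphs, and to Salavessa [S1] for graphs in Riemannian products. The simplest earlier proof of Theorem 1 that I know is the original one, which [S2] follows in extending it. It has three parts.

1. The full covariant derivative of $\Phi$ is computed in adapted tangent and normal frames and then traced. Two signed double sums, involving $\Omega$ evaluated on two normal vectors, cancel by the symmetry of $B$ [LS, Lemma 2.2]. This gives the divergence of the vector field $Z=\Phi^*H$.
2. The field $Z$ is bounded by optimizing $\Omega$ over a one-parameter family of planes [LS, Lemma 2.1].
3. For (c), Cheng's eigenvalue comparison theorem is combined with Cheeger's inequality to bound the Cheeger constants of geodesic balls.

### What is new

Section 2 proves all of Theorem 1. We keep the classical plan of integrating a divergence, but work with the form $F^*(\iota_H\Omega)$, the Hodge dual of $Z$.

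- Part 1 becomes one application of Cartan's formula. Neither $\Phi$ nor a frame is differentiated, and the cancelling double sums never arise.
- Part 2 becomes Bessel's inequality for two vectors.
- Part 3 becomes the substitution of one test function. No eigenvalues are needed, and polynomial volume growth can replace $\operatorname{Ric}^M\ge0$.

A different test function gives the sharp form of (c), which I have not found in the literature.

**Theorem 2.** *Let $\Omega$ and $H$ be parallel, and let $M$ be complete and noncompact with $\operatorname{Ric}^M\ge0$. If $\cos\theta\ge c/r$ outside a compact set, with $c>0$, then*
$$|H|\le\frac{m-1}{mc}.$$
*No sign condition on $\cos\theta$ is needed in the compact set. For every $m\ge2$ the constant $(m-1)/m$ is optimal, and Theorem 1(c) is false for $\beta=1$.*

The tools are classical. Applying Cartan's formula to a contracted calibration is standard in deformation theory [Mc] and in calibrated potential theory [HL, §2]. Miura and Rupp [MR, §2.2] use it for the same form along mean curvature flow in Euclidean space. For arguments that compare a divergence with volume growth, see Karp [Ka] and Pigola–Rigoli–Setti [PRS].

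## 2. Proof of Theorem 1

Consider the $(m-1)$-form $\alpha=F^*(\iota_H\Omega)$ on $M$, that is,
$$\alpha(X_2,\dots,X_m)=\Omega(H,X_2,\dots,X_m).$$

**The derivative of $\alpha$.** Locally $F$ is an embedding, so we may extend $H$ to an ambient vector field. Since $d\Omega=0$, Cartan's formula gives $d\alpha=F^*(\mathcal L_H\Omega)$. Since $\overline\nabla$ is torsion-free, this reads
$$d\alpha(e_1,\dots,e_m)=(\overline\nabla_H\Omega)(e_1,\dots,e_m)+\sum_i\Omega(e_1,\dots,\overline\nabla_{e_i}H,\dots,e_m).$$
The normal parts of the vectors $\overline\nabla_{e_i}H$ contribute $\langle\nabla^\perp H,\Phi\rangle$. Because $\Omega$ is alternating, only the $e_i$-component of the tangential part of $\overline\nabla_{e_i}H$ contributes. These components sum to
$$\sum_i\langle\overline\nabla_{e_i}H,e_i\rangle=-\langle H,\operatorname{tr}B\rangle=-m|H|^2.$$
Hence
$$d\alpha=F^*(\overline\nabla_H\Omega)+\big(\langle\nabla^\perp H,\Phi\rangle-m|H|^2\cos\theta\big)\,dV.\tag{1}$$

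**The size of $\alpha$.** Let $e_1,\dots,e_m$ be any orthonormal basis of $T_xM$. By the calibration inequality, the ambient covector $\ell=\Omega(\,\cdot\,,e_2,\dots,e_m)$ has norm at most $1$. Since $\ell(e_1)=\pm\cos\theta$ and $H\perp e_1$, Bessel's inequality gives
$$|\alpha(e_2,\dots,e_m)|=|\ell(H)|\le|H|\sin\theta.\tag{2}$$

**Proof of (a).** Insert (1) and (2) into Stokes' formula $\int_Dd\alpha=\int_{\partial D}\alpha$.

**Proof of (b).** Now $h=|H|$ is constant, and we may assume $h>0$. Then (a) reads
$$mh\int_D\cos\theta\,dV\le\int_{\partial D}\sin\theta\,dA.$$
Bounding the integrands by their infimum and supremum gives the first inequality. Taking the infimum over $D$ gives the second.

**Proof of (c).** Suppose $h>0$. For a compactly supported Lipschitz function $u$, Stokes' theorem gives $\int u\,d\alpha=-\int du\wedge\alpha$. By (1), $d\alpha=-mh^2\cos\theta\,dV$, and by (2), $|du\wedge\alpha|\le h|du|$. Therefore
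$$mh\int_Mu\cos\theta\,dV\le\int_M|du|\,dV.\tag{3}$$
Take $u=(2R-r)_+$, which has compact support by completeness and is at least $R$ on $B_R$. Since $\cos\theta>0$, we get
$$mh\,R\inf_{B_R}\cos\theta\le\frac{V(2R)}{V(R)}.$$
The left side tends to infinity with $R$, because $\beta<1$. So $V(R)$ grows faster than every power of $R$. This contradicts Bishop's inequality [BC]: on a complete $m$-manifold with $\operatorname{Ric}\ge0$, the volume $V(R)$ is at most that of a Euclidean $m$-ball of radius $R$. ∎

This completes the proof of Theorem 1. The rest of the paper concerns only the sharpening.

## 3. Proof of Theorem 2

### The estimate

Let $h=|H|$, and choose $r_0>0$ such that $\cos\theta\ge c/r$ for $r\ge r_0$. Suppose, for a contradiction, that
$$k:=mhc>m-1.$$
Then $h>0$, and (3) holds, since its derivation used no sign condition on $\cos\theta$.

Fix $a\ge r_0$ and let $u=\min\{1,(a/r)^k\}$. Then $u=1$ on $B_a$, and almost everywhere outside $B_a$,
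$$|du|\le\frac{ku}{r}\le mh\,u\cos\theta.\tag{4}$$
Moreover $|du|=O(r^{-k-1})$ with $k+1>m$. Summing over dyadic annuli and using Bishop's inequality shows that $\int_M|du|\,dV<\infty$.

Apply (3) to the compactly supported function $(u-\varepsilon)_+$ and let $\varepsilon\downarrow0$. Monotone convergence outside $B_a$ gives
$$mh\int_{B_a}\cos\theta\,dV+mh\int_{M\setminus B_a}u\cos\theta\,dV\le\int_{M\setminus B_a}|du|\,dV<\infty.$$
By (4), it follows that
$$\int_{B_a}\cos\theta\,dV\le0\qquad\text{for every }a\ge r_0.\tag{5}$$
If $\cos\theta>0$ everywhere, this is already a contradiction.

In general, use $\cos\theta\ge-1$ on $B_{r_0}$ and let $a\to\infty$ in (5). This gives
$$c\int_{M\setminus B_{r_0}}\frac{dV}{r}\le V(r_0).$$
So $1/\max\{r,r_0\}$ is integrable. It dominates $R^{-1}\mathbf 1_{B_R}$ for $R\ge r_0$, and dominated convergence yields $V(R)/R\to0$. This contradicts the theorem of Calabi and Yau [Ya] that a complete noncompact manifold with $\operatorname{Ric}\ge0$ satisfies $\liminf_{R\to\infty}V(R)/R>0$. The estimate is proved.

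If $\cos\theta\ge Cr^{-\beta}$ at infinity with $\beta<1$, then $c$ can be taken arbitrarily large, so $H=0$. Thus, for noncompact $M$, Theorem 1(c) needs its angle hypothesis only at infinity.

### Sharpness

For each $m\ge2$ we construct a complete manifold $P^m$ and an entire graph $M\subset P\times\mathbb R$ with the following properties. The graph is isometric to Euclidean $\mathbb R^m$, and for the parallel calibration $\Omega=\mathrm{vol}_P$,
$$|H|=\frac{m-1}{m},\qquad\cos\theta\ge\frac1{\sqrt{1+r^2}}.\tag{6}$$
A hypersurface of constant mean curvature has parallel $H$. So this graph satisfies the hypotheses of Theorem 2 for every $c<1$, and those of Theorem 1(c) with $\beta=1$. Both remaining assertions follow.

*The angle.* Consider the initial value problem
$$t\varphi'=(m-1)(t-\tan\varphi),\qquad\varphi(0)=0.\tag{7}$$
We use the Briot–Bouquet theorem [Hi, §11.1]: if $G(t,y)$ is holomorphic near $(0,0)$, $G(0,0)=0$, and $G_y(0,0)$ is not a positive integer, then $ty'=G(t,y)$ has a unique holomorphic solution near $0$ with $y(0)=0$.

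Here $G_y(0,0)=1-m$, so (7) has such a solution. By uniqueness it is odd, and real for real $t$. Comparing linear terms gives $\varphi'(0)=(m-1)/m$. Hence, for small $t>0$,
$$0<\varphi(t)<\arctan t.$$
These inequalities persist. At a first contact with the lower bound, (7) would give $\varphi'=m-1>0$. At a first contact with the upper bound, it would give $\varphi'=0<(\arctan t)'$. Both are impossible. Therefore $\varphi$ extends to all $t\ge0$, and $\cos\varphi(t)\ge(1+t^2)^{-1/2}$.

*The graph.* On $\mathbb R^m$ with its Euclidean metric $g_0$, put $r=|x|$ and
$$f(x)=\int_0^r\sin\varphi(t)\,dt.$$
The function $f$ is smooth at the origin because $\varphi$ is odd and analytic. Since $|df|_{g_0}=\sin\varphi<1$, the tensor
$$g_P=g_0-df\otimes df=\cos^2\!\varphi(r)\,dr^2+r^2g_{S^{m-1}}$$
is a smooth Riemannian metric. It is complete because $\int_0^\infty\cos\varphi\,dt=\infty$.

Let $P=(\mathbb R^m,g_P)$ and $F(x)=(x,f(x))\in P\times\mathbb R$. The induced metric is $g_P+df\otimes df=g_0$. Also $F^*\Omega=\cos\varphi\,dV$, so $\theta=\varphi(r)$.

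*The mean curvature.* Let $\partial_z$ be the parallel unit field along the factor $\mathbb R$. Its tangential part is the $g_0$-gradient of $f$, so the upward unit normal $\nu$ satisfies $\langle\nu,\partial_z\rangle=\cos\varphi$. The Laplacian of the height function is therefore
$$\Delta f=m\langle H,\partial_z\rangle=m\langle H,\nu\rangle\cos\varphi.$$
On the other hand, computing in $g_0$ and using (7),
$$\Delta f=\varphi'\cos\varphi+\frac{m-1}{r}\sin\varphi=(m-1)\cos\varphi.$$
Thus $\langle H,\nu\rangle=(m-1)/m$, which proves (6). ∎
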